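\documentclass{amsart}
\usepackage{amssymb}

\begin{document}

\title[Spline reconstruction on the Heisenberg group]
{An elementary proof of spline reconstruction on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Pesenson says that a Paley--Wiener function on the Heisenberg
group is determined by its values on a sufficiently fine lattice, and is the
limit of the splines which interpolate these values.

We deduce it from the fundamental theorem of calculus, applied to one variable
at a time, and the commutation relations. No coverings, embedding theorems or
interpolation of function spaces are used.

The argument also gives an explicit constant and the correct order of the
sampling rate.
\end{abstract}

\maketitle

{\bf 1.} The purpose of this note is to give a short proof of the uniqueness
and reconstruction theorem of Pesenson [5, Theorem 7]; see [6] for stratified
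groups. On the line, the recovery of band-limited functions by splines of
growing order goes back to Schoenberg [7].

The difficulty is to estimate the $L^2$-norm of a function by its samples and
one power of the sub-Laplacian. In [5] this takes a partition of unity, the
subelliptic Sobolev embedding, Folland's equivalence of Sobolev norms [1], a
localization lemma proved by complex interpolation, and a lemma which doubles
the power of an operator. F\"uhr and Gr\"ochenig [2] simplified the uniqueness
part and obtained stable sampling, even for irregular sets in stratified groups.
They reconstruct by frames rather than splines, and their oscillation estimates
still depend on Sobolev embedding and on Folland's equivalence.

Here no supremum over a ball is estimated. We turn the sum over the lattice
into the integral over the group one variable at a time, a device familiar in
$\mathbb R^d$ from the work of Nikol'skii [4]. It applies to the Heisenberg
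group provided that the central variable is taken first (Lemma 1). The
derivatives which appear are bounded by the usual computation with creation and
annihilation operators (Lemma 2, a special case of Folland's estimates).
H\"older's inequality then handles all powers of the sub-Laplacian at once. The
remaining steps, namely the construction of splines by projection and the use of
the Bernstein inequality, follow [5].

Let $H_m=\mathbb R\times\mathbb C^m$, with Lebesgue measure and the product
$$(t,z)(t',z')=(t+t'+2\,\mathrm{Im}\,z\cdot\overline{z'},\ z+z').$$
We write $t=x_0$, $z_a=x_a+ix_{m+a}$ and $Q=2m+2$. The left-invariant fields
$$X_0=\partial_0,\qquad X_a=\partial_a+2x_{m+a}\partial_0,\qquad
X_{m+a}=\partial_{m+a}-2x_a\partial_0\qquad(1\le a\le m)$$
commute with one another, except that $[X_a,X_{m+a}]=-4X_0$. The dilations
$\delta_s(t,z)=(s^2t,sz)$ produce from $\Gamma_0=\mathbb Z^{2m+1}$ the discrete
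subgroups $\Gamma_j=\delta_{2^j}\Gamma_0$, $j\in\mathbb Z$.

The sub-Laplacian $D=-X_1^2-\dots-X_{2m}^2$ is a non-negative self-adjoint
operator in $L^2(H_m)$. It commutes with left translations, and
$D(u\circ\delta_s)=s^2(Du)\circ\delta_s$. For natural $k$ let $S^{2k}$ be the
domain of $D^k$, with the norm $\|u\|+\|D^ku\|$. The only fact about these
spaces which we quote is that $C_0^\infty(H_m)$ is dense in $S^{2k}$
[1, \S4].\bigskip

{\bf 2.} Let $\mu_u$ be the spectral measure of $D$ associated with
$u\in L^2(H_m)$, so that $\|D^su\|^2=\int\tau^{2s}d\mu_u(\tau)$. The
Paley--Wiener space $PW_\omega(D)$ consists of those $f$ for which $\mu_f$ is
supported in $[0,\omega]$. This is equivalent to the Bernstein inequality
\begin{equation}\label{bern}
\|D^kf\|\le\omega^k\|f\|,\qquad k=1,2,\dots.
\end{equation}
H\"older's inequality for $\mu_u$ reads
\begin{equation}\label{hold}
\|D^{p/2}u\|\le\|u\|^{1-p/(2k)}\|D^ku\|^{p/(2k)},\qquad
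u\in S^{2k},\quad 0\le p\le 2k.
\end{equation}

For a continuous function $u$ we put
$$\|u\|_{\Gamma_j}=2^{jQ/2}\Big(\sum_{\gamma\in\Gamma_j}|u(\gamma)|^2\Big)^{1/2}.$$
Given $f\in S^{2k}$, the spline $s_{k,j}(f)$ is the minimizer of $\|D^ku\|$
among all $u\in S^{2k}$ which agree with $f$ on $\Gamma_j$. The Lagrangian
spline $L_{k,j}$ is the one with value $1$ at the origin and $0$ on the rest of
$\Gamma_j$. We shall see that these definitions make sense for all
$k\ge Q/2$.\bigskip

{\bf 3.} We begin with two lemmas on test functions. For a non-empty set
$A=\{\nu_1<\dots<\nu_r\}\subset\{0,\dots,2m\}$ put
$X_A=X_{\nu_r}\cdots X_{\nu_1}$. The weight of $A$ is $r$ if $0\notin A$, and
$r+1$ if $0\in A$.\medskip

LEMMA 1. If $u\in C_0^\infty(H_m)$, then
$$\big|\,\|u\|_{\Gamma_0}-\|u\|\,\big|\le\sum_{A\ne\emptyset}\|X_Au\|.$$

PROOF. Let $N_\nu$ be the $L^2$-norm on
$\mathbb R^\nu\times\mathbb Z^{2m+1-\nu}$. Thus $x_0,\dots,x_{\nu-1}$ are
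integrated and the other variables are summed, $N_0(u)=\|u\|_{\Gamma_0}$, and
$N_{2m+1}(u)=\|u\|$. We claim that
\begin{equation}\label{step}
|N_\nu(u)-N_{\nu+1}(u)|\le N_{\nu+1}(X_\nu u),\qquad 0\le\nu\le 2m.
\end{equation}

Let $u^\flat$ be obtained from $u$ by replacing the argument $x_\nu$ with its
integer part. Then $N_{\nu+1}(u^\flat)=N_\nu(u)$. In one variable,
$|g(s)-g(n)|^2\le\int_n^{n+1}|g'|^2$ for $n\le s<n+1$. Therefore
$$|N_\nu(u)-N_{\nu+1}(u)|\le N_{\nu+1}(u^\flat-u)\le N_{\nu+1}(\partial_\nu u).$$
For $\nu=0$ this is \eqref{step}. For $\nu\ge1$ write
$X_\nu=\partial_\nu+b\,\partial_0$, where $b$ depends on neither $x_0$ nor
$x_\nu$. The shear $\Phi(x)=(x_0+bx_\nu,x_1,\dots,x_{2m})$ satisfies
$\partial_\nu(u\circ\Phi)=(X_\nu u)\circ\Phi$. It preserves both $N_\nu$ and
$N_{\nu+1}$, because $x_0$ is already integrated over $\mathbb R$. So the last
inequality, applied to $u\circ\Phi$, is \eqref{step}.

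Now induction on $\nu$ gives
$$|N_0(u)-N_\nu(u)|\le\sum_{\emptyset\ne A\subset\{0,\dots,\nu-1\}}N_\nu(X_Au).$$
Indeed, by \eqref{step} the passage to $\nu+1$ increases the left side by at
most $N_{\nu+1}(X_\nu u)$, and each term on the right is at most
$N_{\nu+1}(X_Au)+N_{\nu+1}(X_\nu X_Au)$. The case $\nu=2m+1$ is the lemma.
\qed\medskip

LEMMA 2. If $u\in C_0^\infty(H_m)$ and $A$ has weight $p$, then
$\|X_Au\|\le 8^p\|D^{p/2}u\|$.\medskip

PROOF. It suffices to show that, for integers $0\le q\le 2m$ and
$1\le\nu\le 2m$,
\begin{equation}\label{peel}
\|D^{q/2}X_\nu u\|\le 8\|D^{(q+1)/2}u\|,\qquad
\|D^{q/2}X_0u\|\le\|D^{(q+2)/2}u\|,
\end{equation}
since the factors of $X_A$ can then be removed one by one from the left.

Take the Fourier transform in $x_0$ and fix the dual variable $\lambda$. Then
$X_0$ becomes $i\lambda$, the other fields become skew-symmetric operators on
$C_0^\infty(\mathbb R^{2m})$, and $u$ becomes an element $v$ of this space. For
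$Z_a^\pm=X_a\pm iX_{m+a}$ the relation $[X_a,X_{m+a}]=-4i\lambda$ gives
\begin{equation}\label{comm}
\sum_{a=1}^m(Z_a^\pm)^*Z_a^\pm=D\mp4m\lambda,\qquad
DZ_a^\pm=Z_a^\pm(D\mp8\lambda).
\end{equation}
By the first identity, $D\ge4m|\lambda|$. By both identities and the
parallelogram law,
$$\sum_{\nu=1}^{2m}\langle D^qX_\nu v,X_\nu v\rangle
=\frac12\sum_\pm\big\langle(D\mp4m\lambda)(D\mp8\lambda)^qv,v\big\rangle.$$
For numbers $\tau\ge4m|\lambda|$ we have
$$\frac12\sum_\pm(\tau\mp4m\lambda)(\tau\mp8\lambda)^q
\le\Big(1+\frac2m\Big)^q\tau^{q+1}\le e^4\tau^{q+1},\qquad
\lambda^2\tau^q\le\tau^{q+2}.$$
By the spectral theorem for the Friedrichs extension, we may substitute $D$ for
$\tau$ in these inequalities. Since $e^2<8$, integration in $\lambda$ yields
\eqref{peel}. \qed\medskip

Together the two lemmas give the inequality on which the rest of the note
depends. From now on
$$c_0=(24Q)^2,$$
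and $j$, $k$ are arbitrary integers with $k\ge Q/2$.\medskip

THEOREM 3. The functions in $S^{2k}$ are continuous, and restriction to
$\Gamma_j$ is a bounded map from $S^{2k}$ to $l_2$. For every $u\in S^{2k}$,
\begin{equation}\label{main}
\|u\|\le\max\big\{\,2\|u\|_{\Gamma_j},\ (c_04^j)^k\|D^ku\|\,\big\}.
\end{equation}

PROOF. Replacing $u$ by $2^{jQ/2}u\circ\delta_{2^j}$, we may assume that $j=0$.
The number of sets of weight $p$ is the coefficient of $y^p$ in
$(1+y^2)(1+y)^{2m}$, which is at most $\binom Qp$. So for $u\in C_0^\infty(H_m)$
the lemmas give
\begin{equation}\label{lin}
\big|\,\|u\|_{\Gamma_0}-\|u\|\,\big|\le\sum_{p=1}^Q\binom Qp8^p\|D^{p/2}u\|.
\end{equation}
As $Q\le2k$, it follows that $|u(0)|\le\|u\|_{\Gamma_0}\le C\|u\|_{S^{2k}}$, and
by left translation that $\sup|u|\le C\|u\|_{S^{2k}}$. By density, this proves
the first two assertions and extends \eqref{lin} to $S^{2k}$.

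For $u\ne0$ define $\rho\ge0$ by $\|D^ku\|=\rho^{2k}\|u\|$. By \eqref{hold} we
have $\|D^{p/2}u\|\le\rho^p\|u\|$ for $p\le Q$, so that
\begin{equation}\label{rho}
\big|\,\|u\|_{\Gamma_0}-\|u\|\,\big|\le\big((1+8\rho)^Q-1\big)\|u\|.
\end{equation}
If $\rho\le1/(24Q)$, the factor on the right is at most $e^{1/3}-1<1/2$, and
hence $\|u\|\le2\|u\|_{\Gamma_0}$. If $\rho>1/(24Q)$, then
$\|u\|=\rho^{-2k}\|D^ku\|\le c_0^k\|D^ku\|$. \qed\medskip

LEMMA 4. For every $f\in S^{2k}$ the spline $s=s_{k,j}(f)$ exists and is unique.
It satisfies $\|D^k(f-s)\|\le\|D^kf\|$, and
\begin{equation}\label{series}
s_{k,j}(f)(x)=\sum_{\gamma\in\Gamma_j}f(\gamma)L_{k,j}(\gamma^{-1}x),
\end{equation}
with unconditional convergence in $S^{2k}$.\medskip

PROOF. By Theorem 3 the inner product
$\langle D^ku,D^kw\rangle+\sum_{\gamma\in\Gamma_j}u(\gamma)\overline{w(\gamma)}$
defines an equivalent norm on $S^{2k}$, and the functions vanishing on
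$\Gamma_j$ form a closed subspace $U$. Let $P$ be the orthogonal projection onto
$U^\perp$, and put $s=Pf$. The functions which agree with $f$ on $\Gamma_j$ are
the sums $s+w$ with $w\in U$. For such $w$ orthogonality means that
$\langle D^ks,D^kw\rangle=0$, whence
$$\|D^k(s+w)\|^2=\|D^ks\|^2+\|D^kw\|^2.$$
By \eqref{main} the last term is positive unless $w=0$, so $s$ is the only
minimizer. The choice $w=f-s$ gives the stated inequality.

Take $\varphi\in C_0^\infty(H_m)$ with $\varphi(0)=1$ whose translates
$\varphi_\gamma(x)=\varphi(\gamma^{-1}x)$, $\gamma\in\Gamma_j$, have disjoint
supports. Then $P\varphi=L_{k,j}$. The series $\sum f(\gamma)\varphi_\gamma$ is
orthogonal, with coefficients in $l_2$. It therefore converges in $S^{2k}$, and
its sum differs from $f$ by an element of $U$. Left translations by $\Gamma_j$
preserve $U$ and the inner product, so they commute with $P$. Applying $P$ to
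the series we get \eqref{series}. \qed\bigskip

{\bf 4.} The approximation theorem and the main theorem now follow.\medskip

THEOREM 5. For every $f\in S^{2k}$,
$$\|f-s_{k,j}(f)\|\le(c_04^j)^k\|D^kf\|.$$

PROOF. Apply \eqref{main} to $f-s_{k,j}(f)$, which vanishes on $\Gamma_j$, and
use Lemma 4. \qed\medskip

THEOREM 6. Let $\omega>0$ and $j\in\mathbb Z$ satisfy $c_04^j\omega<1$. Then

a) two functions in $PW_\omega(D)$ which agree on $\Gamma_j$ are equal;

b) for $f\in PW_\omega(D)$ the splines \eqref{series} tend to $f$ in $L^2(H_m)$
as $k\to\infty$, and
$$\|f-s_{k,j}(f)\|\le(c_04^j\omega)^k\|f\|,\qquad k\ge Q/2.$$

PROOF. Theorem 5 and \eqref{bern} give b). Since the splines depend only on the
restriction of $f$ to $\Gamma_j$, b) implies a). \qed\medskip

These statements contain Theorems 6 and 7 of [5]. There $k$ runs through the
numbers $2^lQ$, $l\ge1$, and $2^{j/(2Q)}$ stands in place of $4^j$, so that the
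sampling condition is $j<-2Q\log_2(c_0\omega)$. The first of those theorems
assumes $j\le j_0$, and the second is deduced from it. Since
$4^j\le2^{j/(2Q)}$ for $j\le0$, we obtain both with $j_0=0$. Any prescribed
$j_0>0$ is allowed if $c_0$ is replaced by $4^{j_0}c_0$. The example below shows
that in that formulation some upper bound on $j$ is necessary. The translates in
\eqref{series} are written $xx_\gamma^{-1}$ in [5]; for left-invariant fields
they have to be taken on the left.\bigskip

{\bf 5.} We close with two remarks, neither of which is needed above.

First, the sampling is stable. For $f\in PW_\omega(D)$ one has
$\rho\le\sqrt\omega$. Hence \eqref{rho} and a dilation show that, under the
hypothesis of Theorem 6,
$$\tfrac12\|f\|\le\|f\|_{\Gamma_j}\le\tfrac32\|f\|.$$
For the lattices $\Gamma_j$ this is the stability proved in [2], with explicit
constants.

Second, the hypothesis of Theorem 6 is sharp up to the value of $c_0$:
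uniqueness fails whenever $4^j\omega>2\pi m$. By dilation it is enough to
consider $j=0$. We borrow a standard function from the theory of Gabor frames,
the Weierstrass $\sigma$-function of the lattice $\mathbb Z+i\mathbb Z$. It is
entire, its zero set is this lattice, and $|\sigma(\zeta)|\le Ce^{\pi|\zeta|^2/2}$
(see [3]). Choose a non-zero $\psi\in C_0^\infty\big((\pi/2,\omega/(4m))\big)$
and put
$$f(t,z)=\sigma(z_1)\int\psi(\lambda)e^{i\lambda t-\lambda|z|^2}d\lambda.$$
This is a non-zero smooth function in $L^2(H_m)$ which vanishes on $\Gamma_0$.
The operators $Z_a^+=2\partial/\partial\bar z_a+2\lambda z_a$ annihilate
$\sigma(z_1)e^{-\lambda|z|^2}$. By \eqref{comm}, applying $D$ to $f$ therefore
multiplies $\psi$ by $4m\lambda$, which is less than $\omega$. Plancherel's
formula in $t$ gives \eqref{bern}, so $f\in PW_\omega(D)$.

In particular, uniqueness fails for $\omega=7m4^{-j}$. Whatever the constant
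$c>0$, this $\omega$ satisfies $j<-2Q\log_2(c\omega)$ for all large $j$, which
is why that condition must be accompanied by $j\le j_0$.\bigskip

\begin{center}References\end{center}\medskip

1. G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie
groups, Ark. Mat. 13 (1975), 161--207.

2. H. F\"uhr, K. Gr\"ochenig, Sampling theorems on locally compact groups from
oscillation estimates, Math. Z. 255 (2007), 177--194; arXiv:math/0509178.

3. K. Gr\"ochenig, Yu. Lyubarskii, Gabor (super)frames with Hermite functions,
Math. Ann. 345 (2009), 267--286; arXiv:0804.4613.

4. S. M. Nikol'skii, Inequalities for entire functions of finite degree and
their application in the theory of differentiable functions of several
variables, Trudy Mat. Inst. Steklov. 38 (1951), 244--278 (in Russian).

5. I. Pesenson, Reconstruction of Paley-Wiener functions on the Heisenberg
group, in ``Voronezh Winter Mathematical Schools'', Amer. Math. Soc.,
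Providence, 1998, 207--216; arXiv:1108.5628.

6. I. Pesenson, Sampling of Paley-Wiener functions on stratified groups,
J. Fourier Anal. Appl. 4 (1998), 271--281.

7. I. J. Schoenberg, ``Cardinal Spline Interpolation'', CBMS, Vol. 12, SIAM,
Philadelphia, 1973.

\end{document}
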